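# Near time-optimal excited state preparation of trapped atoms with a single swept potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A localised potential dragged through a harmonic trap can promote an atom to a chosen vibrational state. We determine, up to a logarithmic factor, how long this must take at high excitation. The potential has fixed shape and strength, and its position is the only control. We construct a protocol that prepares the $n$th trap state, with any prescribed fidelity below one, in time $O(\sqrt n\,\ln^{34}n)$. The same bound holds for every superposition of the levels within $\sqrt n/\ln^9n$ of $n$. No protocol can take less than a constant times $\sqrt n$. Protocols of bounded drag speed, including the existing adiabatic and tunnelling protocols, need a time at least proportional to $n$. Our protocol repeatedly splits a wave packet and distributes the pieces around the classical orbit. All results are analytical.

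## I. Introduction

Excited motional states of trapped atoms are a resource for interferometry and quantum information. They are hard to prepare in a harmonic trap, whose equal level spacing prevents a resonant drive from selecting one transition. The control must supply both the energy and the anharmonicity.

A moving localised potential can supply both. Karkuszewski *et al.* proposed sweeping a well of variable depth through the trap [1]. Bosworth, Pyzh and Schmelcher [2] used a rigid potential and controlled only its position, steering the atom through avoided crossings either adiabatically or by timed tunnelling. Their simulations reach fidelities between 92.6% and 99.9% for targets involving levels up to $n=5$. They give no guarantee for higher levels or smaller errors.

Other approaches deform the trap [3,4] or optimise its modulation numerically [5,6], and low Fock states have been produced in an optical tweezer [7]. Rigorous controllability theorems are known when the strength of the potential is a control [8–10]. For cavity modes, the Fock state $n$ can be reached with $O(\sqrt n)$ gates [11], with $O(n^{1/4})$ gates [12,13], or rapidly through a Kerr nonlinearity [14]. These cavity schemes use large displacements together with number-selective or Kerr interactions, which a swept potential does not provide. To our knowledge, the optimal dependence of the duration on $n$ has not been established for a swept potential.

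Here we find this dependence, up to logarithms, for the Hamiltonian of Ref. [2]. The $n$th state is spread around a phase-space circle of radius $R\approx\sqrt{2n}$. One potential of bounded strength moves only a small part of that circle at a time, so carrying each part out from the origin would take roughly $R^2$. We instead carry out one packet and divide it along a binary tree of total length $O(R\ln R)$. The main difficulty is to move one packet without disturbing the others, including those that pass through the potential on the opposite branch of the orbit.

Several ingredients have precedents. Rapid scanning paints time-averaged potentials [15], and modulated potentials synthesise phase-space Hamiltonians [16]. Number states can be written as superpositions of packets on a circle [17]. Probability distributions can be loaded by binary splitting [18], and dilations and density transport are used for control in Ref. [10].

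Section II states the result and proves the lower bounds. Section III identifies a family of potentials that scanning can produce. Section IV constructs the protocol and bounds its error, and Section V concludes. Two supporting arguments are given in the Appendix.

## II. Swept potential model

Section II A introduces the model and the main theorem. Section II B derives the two speed limits.

### A. Model and main result

In oscillator units the Hamiltonian is

$$H(t)=H_0+V_o\big(z-z_o(t)\big),\qquad H_0=\tfrac12(p^2+z^2),\tag{1}$$

and $H_0$ has eigenstates $\phi_n$. The atom starts in $\phi_0$. A *protocol* is a smooth trajectory $z_o(t)$, $0\le t\le T$, whose speed is unrestricted unless stated otherwise. Its fidelity with a normalised target $\psi_\star$ is $\mathcal F=|\langle\psi_\star|\psi(T)\rangle|^2$.

Write $\langle z\rangle=(1+z^2)^{1/2}$. We assume that $V_o$ is real and smooth with bounded derivatives, and that

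$$|V_o(z)|\le C\langle z\rangle^{-3},\qquad \bar V:=\int V_o\,dz\ne0 .\tag{2}$$

Let $F=\sup|V_o'|$ be the largest force it exerts.

The potential of Ref. [2], $V_o=ae^{-bz^2}-(2z^4+1/c)^{-1}$, has $\bar V=a\sqrt{\pi/b}-\pi(c/2)^{3/4}$. For the values used there, $b=80$ and $c=40$, this is about $-5.9$ at $a=120$ and $33.7$ at $a=320$. Both cases are covered, as is a Gaussian laser spot of either sign.

**Theorem.** Fix $V_o$ and $0<\epsilon<1$. There are constants $C$ and $n_0$ such that the following holds for every $n\ge n_0$ and every normalised target

$$\psi_\star=\sum_{|l|\le K}c_l\,\phi_{n+l},\qquad K=\lfloor\sqrt n/\ln^9n\rfloor .$$

(a) Some protocol achieves $\mathcal F\ge1-\epsilon$ with $T\le C\sqrt n\,\ln^{34}n$. It can begin and end arbitrarily far from the trap.

(b) Every protocol with $\mathcal F\ge1-\epsilon$ has
$$T\ge\sqrt{2(1-\epsilon)(n-K)}\,/F .$$

(c) Every protocol with $\mathcal F\ge1-\epsilon$ and $|\dot z_o|\le v$ has
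$$T\ge\frac{(1-\epsilon)(n-K)-2\|V_o\|_\infty}{Fv}.$$

The minimal preparation time is therefore $n^{1/2+o(1)}$. The protocols of Ref. [2] have $v=0.1$. By (c), any extension of them at a fixed speed limit is slower than (a) by a factor of almost $\sqrt n$.

The construction also covers low-lying and arbitrary targets, without a useful time bound.

**Corollary.** Every normalised $\psi_\star\in L^2(\mathbb R)$ can be prepared with fidelity arbitrarily close to one.

### B. Speed limits

Both lower bounds are energy estimates of a standard kind (compare Ref. [19]). Let $\hat a=(z+ip)/\sqrt2$. If $\mathcal F\ge1-\epsilon$, then

$$\|\hat a\psi(T)\|^2\ge(1-\epsilon)(n-K).\tag{3}$$

We have $[\hat a,H]=\hat a+V_o'/\sqrt2$. Hence $e^{it}\hat a\psi(t)$ solves the Schrödinger equation with a source of norm at most $F/\sqrt2$. It vanishes initially, so $\|\hat a\psi(T)\|\le FT/\sqrt2$. Together with (3), this proves (b).

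For (c), the mean energy changes at the rate $-\dot z_o\langle\psi|V_o'|\psi\rangle$, which is at most $vF$. Removing the potential energy at both endpoints gives $\|\hat a\psi(T)\|^2\le vFT+2\|V_o\|_\infty$. Now use (3) again.

## III. Painting with the swept potential

We first show that scanning reproduces averages of translates of $V_o$. We then show that these averages include, to very high accuracy, all weak and slowly varying potentials of one sign.

Throughout we use Duhamel's estimate: an ansatz that solves the Schrödinger equation up to a residual $r(t)$ accumulates an error of at most $\int\|r\|\,dt$.

### A. Time averaging

Call $W(z,t)=\int V_o(z-s)\mu(s,t)\,ds$ *paintable* if $\mu\ge0$, $\int\mu\,ds\le1$, and $t\mapsto\mu(\cdot,t)$ is piecewise continuous in $L^1$.

**Lemma 1.** The final state produced by $H_0+W$, with $W$ paintable, can be approximated arbitrarily well by a protocol of the same duration with any prescribed endpoints.

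*Proof.* Approximate $\mu$ by measures that are piecewise constant in time and have finite support. This changes $W$ arbitrarily little in the time-integrated supremum norm.

Place any missing weight at a distant point $s$. Its effect vanishes as $s\to\infty$, because $V_o(z-s)$ is uniformly bounded and tends strongly to zero.

On each time interval the Hamiltonian is now a convex combination $\sum_i\mu_i[H_0+V_o(z-s_i)]$. By the Trotter–Chernoff product formula [20], its propagator is the strong limit of those obtained by cycling rapidly through the positions $s_i$ with dwell fractions $\mu_i$.

Finally, smooth the jumps and connect to the prescribed endpoints. Doing this within a total time $\delta$ changes the state by at most $2\|V_o\|_\infty\delta$. ∎

It therefore suffices to prove part (a) with a paintable potential.

### B. Removing the shape of the potential

We now fix the scales of the construction. Let $R=\sqrt{2n+1}$, and let $N$ be the least even integer with $N\ge\ln n$. Choose $M=2^k$ and set

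$$\Lambda=\frac{2\pi R}{M}\in[N^8,2N^8),\qquad \eta=N^{-3},\qquad \kappa=\frac1{N\Lambda},\qquad g=\frac1{N\Lambda^4}.\tag{4}$$

From here on $n$ is large, so that $k\le N$. Constants $C$ may change from line to line but do not depend on $n$ or the $c_l$. A quantity is *negligible* if it is $O(n^{-q})$ for every $q$. In particular, $(C/N)^N$ is negligible.

Put $\omega(y)=(1+y^2/\Lambda^2)^{-1}$.

**Lemma 2.** Suppose that a smooth real function $w$ satisfies

$$\operatorname{sgn}(\bar V)\,w\ge\tfrac14\kappa\omega,\qquad |w^{(j)}|\le C(C/N)^j\kappa\omega\quad(0\le j\le N).\tag{5}$$

Then there is $\mu\ge0$, depending linearly and $L^1$-continuously on $w$, such that $\int\mu\le1$ and $\|V_o*\mu-w\|_\infty$ is negligible.

*Proof.* Define $\mathcal Dw=w-V_o*w/\bar V$. Then $\mathcal Dw=\Gamma*w'$, where

$$\Gamma(y)=\mathbf 1_{y>0}-\bar V^{-1}\int_{-\infty}^yV_o .$$

By (2), $|\Gamma|\le C\langle y\rangle^{-2}$. Lorentzian widths add under convolution, so $|\Gamma|*\omega\le C\omega$. Hence, for $j\le N$,

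$$|\mathcal D^jw|=|\Gamma^{*j}*w^{(j)}|\le C(C/N)^j\kappa\omega .$$

Take $\mu=\bar V^{-1}\sum_{j<N}\mathcal D^jw$. Then $\mu=w/\bar V+O(\kappa\omega/N)$, which is nonnegative by (5). Its integral is $O(\kappa\Lambda)=O(1/N)$. The sum telescopes to give $V_o*\mu=w-\mathcal D^Nw$, and the last term is negligible. ∎

## IV. Splitting protocol

Section IV A defines the packets from which the target is assembled. Section IV B shows how to act on one packet while the others acquire only phases. Section IV C combines these operations. Unless stated otherwise, states are written in the interaction picture of $H_0$.

### A. Packets on the classical orbit

Define a boost and a rotation,

$$B=e^{iRz},\qquad \mathcal R(x)=e^{-ix(H_0-R^2/2)/R}.$$

The boost places a packet on the phase-space circle of radius $R$, and $\mathcal R(x)$ advances it by arc length $x$. We have $\mathcal R(2\pi R)=1$ and

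$$\mathcal R(x)B=B\,e^{-ix(p+H_0/R)}.\tag{6}$$

Up to a phase, $\mathcal R(Rs)Bh$ is $e^{-isH_0}h$ displaced to the phase-space point $(R\sin s,R\cos s)$.

Choose smooth cutoffs $\chi$ and $\zeta$ with values in $[0,1]$ as follows:

- $\chi$ is supported in $[3\eta,1-3\eta]$ and equals one on $[4\eta,1-4\eta]$.
- $\zeta$ is supported in $[\eta,1-\eta]$ and equals one on $[2\eta,1-2\eta]$.
- Their derivatives of order $j\le N+1$ are bounded by $(CN/\eta)^j$.

They are obtained by convolving an indicator function with $N+1$ bumps of width proportional to $\eta/N$.

A *profile* is a smooth function $f$ supported in $[3\eta,1-3\eta]$ with $|f^{(j)}|\le C(CN/\eta)^j$ for $j\le N$. For $\eta\Lambda\le\lambda\le\Lambda$, let $f^\lambda(z)=\lambda^{-1/2}f(z/\lambda)$. We call $\mathcal R(x)Bf^\lambda$ a *packet* on the arc $[x,x+\lambda]$. Since $N/(\eta\lambda)\le1/N$,

$$\|p^jf^\lambda\|\le C(C/N)^j\qquad(j\le N).\tag{7}$$

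**Lemma 3.** Let $h$ and $h_0,\dots,h_{M-1}$ be smooth and supported in $[0,\Lambda]$, with their $L^2$ norms and those of their second derivatives bounded by $C$.

(i) $\|\mathcal R(x)Bh-Bh(\cdot-x)\|\le C|x|(|x|+\Lambda)^2/R$.

(ii) $\big\|\sum_j\gamma_j\mathcal R(j\Lambda)Bh_j\big\|^2\le\sum_j|\gamma_j|^2\big(\|h_j\|^2+R^{-1/6}\big)$ for any coefficients $\gamma_j$.

(iii) Let $f$ be a profile, $\frac12\le\alpha\le2$ and $|\beta|\le2$. In the state $f^\lambda$, the quadrature $\alpha z+\beta p$ has negligible weight outside $\alpha\operatorname{supp}f^\lambda$.

*Proof.* For (i), use (6) and Duhamel's estimate. The residual has norm $\|H_0h(\cdot-x')\|/R\le C(|x'|+\Lambda)^2/R$.

For (ii), consider two terms whose distance along the circle is $x\in[\Lambda,\pi R]$. If $x\le R^{1/5}$, part (i) and the disjointness of the supports bound their overlap by $CR^{-2/5}$.

Otherwise, their centres differ by at least $2x/\pi$ in some quadrature. The fourth moment of that quadrature about each centre is at most $C\Lambda^4$, because $\|H_0h_j\|\le C\Lambda^2$. Splitting the overlap integral at the midpoint bounds it by $C\Lambda^2/x^2$.

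The off-diagonal row sums of the Gram matrix are thus at most $C\Lambda R^{-1/5}\le R^{-1/6}$, which proves (ii).

For (iii), put $\tau=\beta/\alpha$ and use $z+\tau p=e^{i\tau p^2/2}ze^{-i\tau p^2/2}$. The first $N/2$ terms of the Taylor series of $e^{-i\tau p^2/2}f^\lambda$ are supported in $\operatorname{supp}f^\lambda$. The remainder is negligible by (7). ∎

### B. Addressing a single packet

We use three elementary *moves*, each of the form $f^\lambda\mapsto e^{-iuG}f^\lambda$ with $|u|\le g$:

| Generator $G$ | Exact effect on the packet |
|---|---|
| $p+H_0/R$ | slides it from $x$ to $x+u$ |
| $(zp+pz)/2$ | changes its length from $\lambda$ to $e^u\lambda$ |
| $1$ | multiplies it by $e^{-iu}$ |

**Proposition.** Let $\Phi_0,\Phi_1,\dots$ be packets on arcs with disjoint interiors, and let $\Phi_0'$ be the result of a move on $\Phi_0$. There is a paintable potential, of duration at most $2\pi+1$, whose propagator $U$ satisfies

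$$\|U\Phi_0-e^{i\varphi_0}\Phi_0'\|\le N^CR^{-2},\qquad \|U\Phi_j-e^{i\varphi_j}\Phi_j\|\le N^CR^{-2}\quad(j\neq0).\tag{8}$$

The phases $\varphi_j$ depend on the arcs but not on $u$.

*Proof.* Free evolution carries all packets around the circle at speed $R$. After waiting at most $2\pi$ and resetting the clock, we may assume that the arc of $\Phi_0$ starts at $x_0=0$. The potential acts during $|t|\le\frac12$. We write it in the comoving coordinate $y=z-R\sin t$.

*Step 1: quadratic controls.* In the interaction picture, and after conjugation by $B$, the potential $q_0(t)+q_1(t)y+q_2(t)y^2$ becomes

$$q_0+q_1z_t+q_2z_t^2,\qquad z_t=z\cos t+p\sin t .$$

Take the $q_i$ smooth and supported in $(-\frac14,\frac14)$. The time integrals of these operators fill the six-dimensional Lie algebra spanned by $1,z,p,z^2,zp+pz,p^2$. This is because $\{\cos t,\sin t\}$ and $\{\cos^2t,\sin t\cos t,\sin^2t\}$ are each linearly independent on that interval.

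Restrict to a six-dimensional space of controls on which this integration map is bijective. The inverse function theorem on the corresponding Lie group then gives controls with $\|q_i\|_{C^1}\le Cg$ whose time-ordered exponential is exactly $e^{-iuG}$.

*Step 2: the potential.* Represent the start of each arc by $x_j\in(-\pi R,\pi R]$, and call a packet *near* if $|x_j|\le R/4$. For near packets define

$$s_j=t+\frac{x_j}R,\qquad y_j=R(\sin s_j-\sin t),\qquad \zeta_j(y,t)=\zeta\Big(\frac{y-y_j}{\lambda_j\cos s_j}\Big).$$

Here $|s_j|\le\frac34$. The interval $y_j+[0,\lambda_j\cos s_j]$ agrees, within $O(\Lambda^2/R)$, with the image of the $j$th arc under the increasing map $x\mapsto R\sin(t+x/R)-R\sin t$. The margins of $\zeta_j$ are much wider than this discrepancy, so the $\zeta_j$ have disjoint supports.

Let $0\le\varrho(t)\le1$ be a fixed smooth envelope, supported in $(-\frac12,\frac12)$ and equal to one on $[-\frac14,\frac14]$. Set

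$$
\begin{aligned}
\Omega&=\omega(y)+\sum_{j\ \mathrm{near}}\zeta_j\,[\omega(y_j)-\omega(y)],\\
S&=\zeta_0\,\big(q_0y+\tfrac12q_1y^2+\tfrac13q_2y^3\big),\\
w&=\varrho\,\big[\operatorname{sgn}(\bar V)\,\kappa\,\Omega+\partial_yS\big].
\end{aligned}\tag{9}
$$

The pedestal $\Omega$ gives $w$ the sign required for painting and is flat across every near packet. The signal $\partial_yS$ equals the required quadratic polynomial where $\zeta_0=1$. Writing it as a derivative will keep the phases of distant packets independent of $u$.

*Step 3: the potential is paintable.* On the support of $\zeta_j$ we have $|y-y_j|\le\Lambda$, and therefore $\omega/3\le\Omega\le3\omega$. The cutoff bounds, the estimate $|\omega^{(j)}|\le(j+1)!\,\Lambda^{-j}\omega$ and Leibniz's rule give

$$|\partial_y^j\Omega|\le C(C/N)^j\omega,\qquad |\partial_y^{j+1}S|\le C(C/N)^{j+1}g\Lambda^3\,\mathbf 1_{|y|\le\Lambda}\qquad(j\le N).$$

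Since $g\Lambda^3=\kappa$, the square bracket defining $w$ in (9) satisfies (5). By Lemma 2, $w$ differs negligibly from a paintable potential. We may therefore estimate the evolution under $w$ itself.

*Step 4: near packets.* For a freely evolving near packet, $y$ is distributed as $y_j+z\cos s_j+p\sin s_j$ in the state $f_j^{\lambda_j}$. By Lemma 3(iii), the packet has negligible weight outside $\{\zeta_j=1\}$. For $j\ne0$, the potential on that set is the scalar $\operatorname{sgn}(\bar V)\kappa\varrho\,\omega(y_j)$. Duhamel's estimate gives (8), with a phase independent of $u$.

For $j=0$, use as ansatz the evolution under the quadratic potential of Step 1 plus the scalar $\operatorname{sgn}(\bar V)\kappa\varrho$. The coefficients of the position quadrature, including its constant term, change by only $O(g)$. Since $g\ll\eta$, the packet again has negligible weight outside $\{\zeta_0=1\}$.

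The residual vanishes on that set and grows at most quadratically outside it. It is negligible by the Cauchy–Schwarz inequality, because the moments of $y$ up to order eight are bounded by $N^C$.

*Step 5: the other packets.* These can meet the potential only at a relative speed of order $R$. Appendix A proves (8) for them. ∎

We also need to load the first packet. For a fixed finite superposition $\psi$ of trap states, write $\psi_{r,x}(z)=r^{-1/2}\psi((z-x)/r)$.

**Lemma 4.** Let $1\le r\le C\eta\Lambda$ and $|x|\le C\eta\Lambda$. A paintable potential can transform $\psi$ into $B\psi_{r,x}$, or the reverse, in time $O(R/g)$, up to a global phase and a negligible error.

*Proof.* Divide the dilation, shift and boost into $O(R/g)$ steps $e^{-iuG}$ with $|u|\le g$ and $G=(zp+pz)/2$, $p$ or $z$. Repeat Steps 1–4 with no other packets. Measure $y$ from $R'\sin t$, where $R'$ is the current boost. Use a single cutoff supported in $|y|\le\Lambda$ and equal to one on $|y|\le\Lambda/2$.

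Every quadrature of the state has Gaussian tails on a scale $O(\eta\Lambda)$. The weight outside the plateau is therefore $O(e^{-1/(C\eta^2)})$, which is negligible. ∎

### C. Building the target state

We now prove part (a) of the Theorem.

**The target as a sum of packets.** Define

$$\gamma_j=M^{-1/2}\sum_{|l|\le K}i^{-(n+l)}c_l\,e^{2\pi ilj/M},\qquad \Psi_\star=\sum_{j=0}^{M-1}\gamma_j\,\mathcal R(j\Lambda)B\chi^\Lambda .\tag{10}$$

The weights $P_j=|\gamma_j|^2$ sum to one, by Parseval's identity. They satisfy $P_j\le(2K+1)/M=O(1/N)$, by Cauchy–Schwarz.

For $|z|\le\Lambda$ and $|l|\le K$,

$$\phi_{n+l}(z)=\sqrt{\frac2{\pi R}}\Big[\cos\Big(Rz-\frac{(n+l)\pi}2\Big)+O(1/N)\Big].\tag{11}$$

To see this, obtain the value and derivative at zero from Stirling's formula, and apply variation of constants to $\phi''+(2n+2l+1)\phi=z^2\phi$. The right-hand side contributes a relative error $O(\Lambda^3/R)$. Replacing the wavenumber by $R$ contributes $O(K\Lambda/R)=O(1/N)$.

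Insert (11) into the overlap with $B\chi^\Lambda$. The term oscillating as $e^{2iRz}$ is removed by one integration by parts, and $\int\chi^\Lambda=\sqrt\Lambda\,[1+O(\eta)]$. Hence

$$\langle\phi_{n+l}|\mathcal R(j\Lambda)B\chi^\Lambda\rangle=e^{-2\pi ilj/M}\,i^{n+l}M^{-1/2}\,[1+O(1/N)],$$

where the error factor is independent of $j$ and uniformly bounded in $l$. Summing over $j$ inverts the Fourier transform in (10), and gives

$$\langle\psi_\star|\Psi_\star\rangle=1+O(1/N).\tag{12}$$

**The tree.** Fix $X$ so that $Z=\int_{-X}^X\phi_0^2$ obeys $\sqrt{2(1-Z)}\le\epsilon/4$. Partition $[-X,X]$ into consecutive intervals $I_j$ with $\int_{I_j}\phi_0^2=ZP_j$.

A *node* $\nu$ at depth $i$ is one of the $2^i$ consecutive blocks of $M/2^i$ indices. Its two children are its two halves. Let $j_\nu$ be its first index, $P_\nu$ its total weight and $I_\nu$ the union of its intervals. If $P_\nu>0$, define

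$$f_\nu(s)=\Big(\frac{|I_\nu|}{ZP_\nu}\Big)^{1/2}\phi_0\big(\min I_\nu+|I_\nu|s\big)\,\chi(s).\tag{13}$$

On $[-X,X]$, the function $\phi_0$ is bounded above and below by positive constants, and Cauchy's estimate gives $|\phi_0^{(j)}|\le Cj!$. Thus $P_\nu$ is comparable to $|I_\nu|$, and the $f_\nu$ are profiles with uniform constants.

**Loading.** Apply Lemma 4 to $\phi_0$ with $r=\eta\Lambda/2X$ and $x=\eta\Lambda/2$. Up to a phase, the result lies within $\epsilon/4+C\sqrt\eta$ of the root packet $Bf_{\rm root}^{\eta\Lambda}$. Stretch this packet to length $\Lambda$.

**Splitting.** At depth $i$ our ansatz is

$$\Psi_i=\sum_\nu e^{i\vartheta_\nu}\sqrt{P_\nu}\,\mathcal R(j_\nu\Lambda)Bf_\nu^\Lambda,\tag{14}$$

where the sum runs over the nodes retained so far and the $\vartheta_\nu$ are known phases.

For a node with children $\nu'$ and $\nu''$, put $\lambda'=\Lambda|I_{\nu'}|/|I_\nu|$ and $\lambda''=\Lambda-\lambda'$. Discard any child whose length is below $\eta\Lambda$. Then

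$$\sqrt{P_\nu}f_\nu^\Lambda(z)=\sqrt{P_{\nu'}}f_{\nu'}^{\lambda'}(z)+\sqrt{P_{\nu''}}f_{\nu''}^{\lambda''}(z-\lambda')+\sqrt{P_\nu}\,h_\nu(z),\tag{15}$$

with the term of a discarded child omitted.

By (13), the terms in (15) other than $h_\nu$ are the same rescaled Gaussian multiplied by different cutoffs. So $h_\nu$ is bounded by $C\Lambda^{-1/2}$ and is nonzero only on a set of length $O(\eta\Lambda)$. It follows that $\|h_\nu\|\le C\sqrt\eta$. Also $\|h_\nu''\|\le C$, by (7).

By Lemma 3(ii), dropping all the $h_\nu$ changes (14) by $O(\sqrt\eta)$. By Lemma 3(i), we may replace the translation in (15) by $\mathcal R(\lambda')$, at a total cost $O(\sqrt M\Lambda^3/R)$. This cutting is a change of ansatz and requires no physical operation.

Each parent has now been replaced by at most two packets on adjacent arcs. Slide the front child to $j_{\nu''}\Lambda$ and stretch it to length $\Lambda$. Then stretch the rear child to length $\Lambda$. These operations stay inside the arc of length $2\pi R/2^i$ that begins at $j_\nu\Lambda$, and no arcs overlap. The Proposition therefore applies to every move, and we arrive at (14) with $i+1$ in place of $i$.

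The total sliding distance in one round is at most $\pi R$. The stretching takes $O(M\ln N/g)$ moves. A round thus takes $O(R/g)$ moves.

**Setting the phases.** After $k$ rounds, apply $\lceil\pi/g\rceil$ phase moves to each retained packet. The incidental phases in (8) do not depend on the parameters $u$ of these moves, so they are known in advance. We can therefore choose the $u$ so that packet $j$ ends with coefficient exactly $\gamma_j$. Finally, wait until the time is a multiple of $2\pi$, when the two pictures agree up to a sign.

**Duration.** The protocol takes

$$T=O(kR/g)=O(RN^2\Lambda^4)=O(\sqrt n\,\ln^{34}n).$$

**Error.** Besides the loading error, there are three contributions.

1. *Moves.* The ansatz has at most $M\le R$ packets, so the moduli of its coefficients sum to at most $\sqrt R$. By (8), each move contributes at most $N^CR^{-3/2}$. All moves together contribute at most $N^CR^{-1/2}$.

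2. *Cuts.* The $k$ rounds contribute $O(k\sqrt\eta)=O(N^{-1/2})$.

3. *Comparison with $\Psi_\star$.* The discarded nodes have total weight $O(k\eta)$. For a retained final node, (13) gives $\|f_j-\chi\|\le C|I_j|=O(1/N)$. By Lemma 3(ii), the final ansatz is within $O(1/N)$ of $\Psi_\star$.

Combining these bounds with (12) yields

$$|\langle\psi_\star|\psi(T)\rangle|\ge1-\epsilon/4-O(N^{-1/2}).$$

For large $n$, Lemma 1 now gives a protocol for the Hamiltonian (1) with overlap at least $1-\epsilon/2$. Hence $\mathcal F\ge1-\epsilon$, and the Theorem is proved. ∎

## V. Summary and conclusions

We have shown that one rigid potential, controlled only through its position, prepares the $n$th vibrational state in a minimal time $n^{1/2+o(1)}$. The result holds for every fixed fidelity below one and uniformly over a growing band of superpositions. It applies to the potential of Ref. [2], but needs neither its bound states nor its avoided crossings. Protocols with bounded drag speed are slower by an almost quadratic margin.

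The theorem is asymptotic. The exponent 34 is not optimised, and $n_0$ is very large. We claim no practical advantage for the few lowest levels, where the simulated protocols of Refs. [2,5] remain the relevant benchmarks. The construction also assumes that $V_o$ is known and that the trap is exactly harmonic.

Fast motion of the potential is unavoidable. By part (c), any protocol as short as ours must reach a speed of at least $\sqrt n/(C\ln^{34}n)$. We have not bounded from above the scanning speed that Lemma 1 requires. It remains open whether speeds of order $\sqrt n$ suffice, and whether the logarithmic factor in the duration can be removed.

## Appendix

### A. Packets far from the addressed one

We complete Step 5 of the Proposition. For a packet with $|x_j|>R/4$, the relative position of its centre is

$$\xi(t)=R\sin(t+x_j/R)-R\sin t .$$

It satisfies $\ddot\xi=-\xi$ and $\xi^2+\dot\xi^2=d^2$, where $d=2R|\sin(x_j/2R)|\ge R/5$.

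**Decay of the potential.** The function $w$ in (9) obeys

$$|w|+|w_y|+|w_{yy}|+|w_t|+|w_{ty}|\le N^C\langle y\rangle^{-2},\tag{16}$$

where time derivatives are taken at fixed $y$. Only these time derivatives need comment.

For a near packet $i$ we have $|\dot y_i|\le|x_i|\le2|y_i|$. On the support of $\zeta_i$, a time derivative of $\zeta_i$ or of $\partial_y\zeta_i$ is therefore at most $N^C\langle y\rangle$. It multiplies $\omega(y_i)-\omega(y)$ or its $y$ derivative, both of which are at most $N^C\langle y\rangle^{-3}$. Also $|\partial_t\omega(y_i)|\le N^C\langle y\rangle^{-2}$ there. The function $S$ is supported in $|y|\le\Lambda$ and satisfies (16) as well.

**An averaging estimate.** The window $|t|\le\frac12$ contains at most two intervals on which $\xi$ is monotone. Hence $\int|\dot\xi|\langle\xi\rangle^{-2}dt\le2\pi$. Since $1\le\xi^2/d^2+|\dot\xi|/d$, we also have

$$\int\langle\xi\rangle^{-2}dt\le C/R.\tag{17}$$

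Let $A(y,t)$ vanish at $t=\pm\frac12$ and satisfy $|A|+|A_y|+|A_t|\le A_0\langle y\rangle^{-2}$. Along $y=\xi(t)$,

$$d^2A_y=\xi^2A_y+\dot\xi\,\Big(\frac{\mathrm dA}{\mathrm dt}-A_t\Big).$$

Integrating by parts gives

$$d^2\int_{-1/2}^tA_y\,dt'=\dot\xi A+\int_{-1/2}^t\big(\xi^2A_y+\xi A-\dot\xi A_t\big)\,dt' .$$

Therefore

$$\Big|\int_{-1/2}^tA_y\,dt'\Big|\le CA_0\Big(\frac{\langle\xi(t)\rangle^{-2}}R+\frac1{R^2}\Big),\tag{18}$$

and the first term is absent at $t=\frac12$.

**Evolution of the packet.** Work in the Schrödinger picture, displaced to the packet's classical trajectory. The Hamiltonian is then $H_0+w(\xi(t)+z,t)$.

Let $\psi^0(t)$ be the free evolution of the packet in this frame. Since $\|H_0^2\psi^0\|\le C\Lambda^4$, both $\|\langle z\rangle^4\psi^0\|$ and $\|\langle z\rangle^2\partial_z\psi^0\|$ are at most $N^C$. Use the ansatz

$$e^{-i\Xi}\psi^0,\qquad \Xi(z,t)=\int_{-1/2}^tw(\xi(t')+z,t')\,dt' .$$

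Its residual has norm at most

$$\|\Xi_z\,\partial_z\psi^0\|+\tfrac12\big\|(|\Xi_{zz}|+\Xi_z^2)\,\psi^0\big\|.$$

Apply (18) to $A=w(y+z,t)$ and to $A=w_y(y+z,t)$. By (16) and the inequality $\langle y+z\rangle^{-2}\le2\langle z\rangle^2\langle y\rangle^{-2}$, we may take $A_0=N^C\langle z\rangle^2$. The residual is then at most $N^C(R^{-1}\langle\xi\rangle^{-2}+R^{-2})$. By (17), its time integral is at most $N^CR^{-2}$.

At the end of the window, (18) also gives

$$|\Xi(z,\tfrac12)-\Xi(0,\tfrac12)|\le N^C\langle z\rangle^3R^{-2}.$$

So the packet acquires only the scalar phase $-\Xi(0,\frac12)$, up to the error allowed in (8).

Finally, (18) with $A=S$ shows that the signal contributes at most $N^CR^{-2}$ to this phase. We may thus take

$$\varphi_j=-\operatorname{sgn}(\bar V)\,\kappa\int\varrho(t)\,\Omega(\xi(t),t)\,dt,$$

which is independent of $u$. ∎

### B. Preparation of arbitrary states

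We prove the Corollary. By density, we may assume that $\psi_\star$ is a finite superposition of trap states. First choose $X$ to make the loading error small.

Next approximate $\psi_\star$ by a normalised step function with $J$ equal steps on an interval $[-X',X']$. Let $\gamma_0,\dots,\gamma_{J-1}$ be its coefficients in the normalised indicator functions of the steps. We may arrange that all $\gamma_j$ are nonzero and that $\max_j|\gamma_j|$ is as small as desired. Keep these choices fixed. The integer $n$ is now an auxiliary parameter that we take large.

Load the root packet and cut it as in (15), this time into $J$ pieces with weights $|\gamma_j|^2$. Their lengths are fixed positive fractions of $\Lambda$, and the cutting error tends to zero as $n\to\infty$. Their profiles differ from $\chi$ by at most $C\max_j|\gamma_j|^2$ in norm, with $C$ depending only on $X$.

Contract each piece to length $\eta\Lambda$. Slide the pieces back, in increasing order of $j$, to the adjacent arcs starting at $j\eta\Lambda$. Then set their phases to those of the $\gamma_j$.

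By Lemma 3(i), the resulting state is as close as desired to $B(\psi_\star)_{r,x}$, with $r=J\eta\Lambda/2X'$ and $x=J\eta\Lambda/2$. Lemma 4 transforms this state into $\psi_\star$. Waiting until a multiple of $2\pi$ and applying Lemma 1 completes the proof. ∎
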